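\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Alg}{4\mathrm{Alg}}
\newcommand{\HB}{4\mathrm{HB}}
\newcommand{\KT}{4\mathrm{KT}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}{\mathbin{\triangleright}}

\begin{document}

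\title[Algebraic Presentation of $2$-Handlebodies]{A Short Proof of the Algebraic Presentation\\ of $4$-Dimensional $2$-Handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bobtcheva and Piergallini identifies the category $\HB$ of $4$-dimensional $2$-handlebodies up to $2$-deformations with the free braided monoidal category $\Alg$ on a BP Hopf algebra $H$. We give a short proof of it. Using two braidings on the category of $H$-modules, we show that $H$ acts faithfully on a ribbon category of tangles. The inverse of the functor $\Phi:\Alg\to\HB$ is then obtained from a universal invariant, which is determined by this action.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite presentation of a cobordism category reduces the construction of a TQFT to a finite list of identities. In dimension~$2$ these are the axioms of a commutative Frobenius algebra. In dimension~$3$, for the category $3\mathrm{Cob}$ of connected cobordisms between connected surfaces with one boundary component, Hopf algebras take over. Crane and Yetter \cite{CY94} found a braided Hopf algebra structure on the punctured torus. Kerler \cite{Ke01} enlarged it to a generating set and asked for a complete set of relations, and Habiro announced one (see \cite{As11}).

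The first proof of a presentation is due to Bobtcheva and Piergallini \cite{BP11}, who derived it from a theorem in dimension~$4$. Let $\HB$ be the category whose objects are the standard $3$-dimensional handlebodies and whose morphisms are connected oriented relative $4$-dimensional $2$-handlebodies. The latter are taken up to $2$-deformations: isotopies of attaching maps, $2$-handle slides, and creations and cancellations of $1/2$-handle pairs. Let $\Alg$ be the free braided monoidal category on a BP Hopf algebra $H$ (Definition~\ref{def:BP}).

\begin{maintheorem}\label{thm:main}
The functor $\Phi:\Alg\to\HB$ that takes $H$ to the solid torus is an equivalence of braided monoidal categories.
\end{maintheorem}

We know of two earlier proofs. The one in \cite{BP11} goes through coverings of the $4$-ball branched over ribbon surfaces. The simpler one, by Beliakova, Bobtcheva, De~Renzi, and Piergallini \cite{BBDP23}, writes down an inverse of $\Phi$ in terms of a Kirby diagram, a trivialization of its undotted link (a bi-ascending state), and a system of bands. Most of the work there goes into comparing these choices. This takes a calculus of bi-ascending states, a labeled version of $\Alg$, several recursively defined natural transformations, and a large stock of derived relations.

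The proof below needs none of these tools. We characterize the inverse of $\Phi$ by a property, and so we never compare two trivializations. All handle slides are treated at once by a single axiom, and functoriality of the inverse does not have to be checked. Every consequence of the BP axioms that we use is proved in Section~\ref{sec:algebra}.

The $3$-dimensional presentation follows as in \cite{BP11,BBDP23}. Let $3\mathrm{Alg}$ be the quotient of $\Alg$ by the relations $(\lambda\ot\id)w=\Lambda$ and $\lambda\tau\eta=\id_\one$.

\begin{maincorollary}
The functor $\Phi$ induces an equivalence of braided monoidal categories $3\mathrm{Alg}\to3\mathrm{Cob}$.
\end{maincorollary}

\begin{proof}[Proof (assuming Theorem~\ref{thm:main})]
By Kirby calculus, $3\mathrm{Cob}$ is the quotient of $\HB$ by two relations: trading a dotted meridian of a trivial arc for a $0$-framed one, and deleting an isolated $1$-framed unknot \cite[Lemma~5.2.1 \& Proposition~5.2.2]{BP11}. These are the images under $\Phi$ of the two relations above.
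\end{proof}

The comparison of $3\mathrm{Alg}$ with Habiro's presentation is a separate algebraic result of \cite{BBDP23}, which we do not reprove.

\subsection{Strategy of the proof of Theorem~\ref{thm:main}}

By duality it suffices to consider morphisms out of the tensor unit. These are represented by Kirby tangles whose $n$ arcs all end on the top. Suppose first that such a tangle $T$ has no closed undotted components. If $H$ were the end of a ribbon category, then $T$ would have a universal invariant $Z(T):\one\to H^{\ot n}$, the unique morphism whose action reproduces all colorings of $T$. Uniqueness would force $Z$ to commute with the Hopf algebra operations.

There is an obvious ribbon category $\Sk$ on which $H$ acts: add to $\Alg$ a new kind of strand and impose the required identities. The real difficulty is to show that this action is faithful. For this we construct two braidings $b$ and $b'$ on the category of $H$-modules in $\Alg$. We order the new strands, color them by the regular module, and evaluate a crossing by $b$ if its overpass comes first and by $b'$ otherwise. Transitivity of the order gives invariance under the third Reidemeister move, and faithfulness of the regular module does the rest. Closed components are then cut open and evaluated by the integral form.

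Several ideas are borrowed. The two braidings extend to all modules the decorated crossings $X$ and $\hat X$ of \cite{BBDP23}, up to conventions, and the idea of selecting one of them by comparison with a trivial diagram comes from that paper. A similar rule appears in Manturov's long quandle \cite{Mn04}. The operations on tangles, and their compatibility with universal invariants, follow Habiro \cite{Ha05}, and rest on the work of Majid \cite{Ma94} and Lyubashenko \cite{Ly94} on ends and coends. Deducing handle slides from an integral is the argument of Hennings \cite{He96} and Lyubashenko. Proposition~\ref{prop:generation} is a variant of generation theorems in \cite{Ke01,Ha05}, proved by means of pure braids in the spirit of Brugui\`eres and Virelizier \cite{BV05}. What we add is the faithfulness theorem (Theorem~\ref{thm:faithful}), its use to invert $\Phi$, and the short route from the axioms to the two braidings.

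\subsection{Organization}

Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:algebra} constructs the two braidings. Section~\ref{sec:topology} describes Kirby tangles and the operations that generate them. Section~\ref{sec:proof} proves faithfulness and then Theorem~\ref{thm:main}.

Besides textbook facts on Hopf algebras, braids, and ribbon graphs, the proof quotes only the two results that set up the statement: the description of $\HB$ by Kirby tangles (Proposition~\ref{prop:Kirby}) and the existence of $\Phi$ (Proposition~\ref{prop:Phi}). It does not depend on \cite{BBDP23}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Braided monoidal categories}

Monoidal categories are strict, with unit $\one$, and $c$ denotes a braiding. Composition is written as juxtaposition. Diagrams are read upwards, and in $c_{X,Y}$ the strand $X$ passes over $Y$ from left to right. A left dual of $X$ comes with morphisms $\ev_X:X^*\ot X\to\one$ and $\coev_X:\one\to X\ot X^*$.

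Let $(B,\mu,\eta)$ be an algebra. For $f:X\to B$ and $g:Y\to B$ we put
\[
 f\cdot g=\mu(f\ot g):X\ot Y\to B.
\]
This product is associative. In formulas, composition is performed before it. Morphisms $\one\to B$ are called \emph{elements}, and an element $z$ is \emph{central} if $z\cdot\id=\id\cdot z$.

The object $B\ot B$ is an algebra with product $(\mu\ot\mu)(\id\ot c\ot\id)$. The algebra morphisms $i_1=\id\ot\eta$ and $i_2=\eta\ot\id$ satisfy $i_1\cdot i_2=\id$ and $i_2\cdot i_1=c$. If $f,g:B\to B'$ are algebra morphisms and $(f\cdot g)c=g\cdot f$, then $f\cdot g$ is an algebra morphism. For every $f:X\to B\ot B$ we have
\begin{equation}\label{eq:sandwich}
 i_1\cdot f\cdot i_2=(\mu\ot\mu)(\id\ot f\ot\id),\qquad c(i_1\cdot f\cdot i_2)=i_2\cdot cf\cdot i_1,
\end{equation}
the second identity because $c(\mu\ot\mu)=i_2\mu\cdot i_1\mu=i_2\cdot c\cdot i_1$.

We define $i_1,i_2,i_3:B\to B^{\ot3}$ in the same way, and put $z_{kl}=(i_k\cdot i_l)z$ for an element $z$ of $B\ot B$. Naturality of $c$ gives $z_{12}\cdot i_3=i_3\cdot z_{12}$ and $z_{23}\cdot i_1=i_1\cdot z_{23}$.

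\subsection{Ribbon graphs}\label{sec:graphs}

Ribbon graphs with oriented colored edges and labeled coupons form a ribbon category. Its objects are words in the colors and their duals, and $X^{**}=X$. The twist $\theta_X$ is the full twist braid with a positive kink added to each strand. We draw coupons upright and use the blackboard framing.

Two diagrams represent isotopic graphs if and only if they are related by the following moves, with all orientations allowed. This is a redundant form of the lists in \cite[Section~5]{RT90} and \cite[Chapter~I, Section~3]{Tu94}.
\begin{itemize}
\item[(G1)] Planar isotopy: exchanging the heights of distant pieces, canceling a cup against a cap, and moving a crossing from one side of a cup or cap to the other.
\item[(G2)] The second and third Reidemeister moves.
\item[(G3)] Moving an edge over or under a coupon.
\item[(G4)] Canceling two adjacent kinks of opposite signs.
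\item[(G5)] Replacing $g\theta_X$ by $\theta_Yg$, for a coupon $g:X\to Y$.
\end{itemize}

\section{Algebraic categories}\label{sec:algebra}

\subsection{Braided Hopf algebras and their modules}

Let $(H,\mu,\eta,\Delta,\eps,S)$ be a Hopf algebra with invertible antipode in a braided monoidal category. This subsection recalls standard consequences of the Hopf axioms; see \cite[Section~2]{Ma94} for background. The antipode satisfies
\[
 S\mu=\mu c(S\ot S),\qquad \Delta S=(S\ot S)c\Delta,\qquad S\eta=\eta,\qquad \eps S=\eps.
\]
For the convolution $f*g=(f\cdot g)\Delta$, an algebra morphism $\rho:H\to B$ has inverse $\rho S$. Since $\Delta=i_1*i_2$, this gives
\begin{equation}\label{eq:convolution}
 i_2=i_1S*\Delta,\qquad i_1=\Delta*i_2S,\qquad i_2*\Delta S=i_1S.
\end{equation}

We write $a_M:H\ot M\to M$ for the action on a left module, and we call module morphisms \emph{linear}. For modules $M$ and $N$, the algebra $H\ot H$ acts on $M\ot N$, its two factors acting by
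\[
 a^1_{M,N}=a_M\ot\id,\qquad a^2_{M,N}=(\id\ot a_N)(c_{H,M}\ot\id).
\]
Restriction along $\Delta$ makes modules into a monoidal category. If the object underlying $M$ has a left dual, then so does $M$. The action on $M^*$ is determined by $\ev_M\,a^1_{M^*,M}=\ev_M\,a^2_{M^*,M}(S\ot\id)$.

An algebra morphism $\rho:H\to B$ defines the \emph{inner action}
\[
 \ad_\rho=(\rho\cdot\id_B\cdot\rho S)(\id\ot c_{H,B})(\Delta\ot\id):H\ot B\to B.
\]
The product, the unit, and all central elements of $B$ are linear for it. An algebra morphism $f:B\to B'$ intertwines $\ad_\rho$ and $\ad_{f\rho}$.

Let $H^\ad$ be $H$ with the action $\ad=\ad_{\id}$, and let $R$ be the regular module, that is, $H$ with the action $\mu$. For an object or module $X$, let $X^0$ be the same object with the trivial action $\eps\ot\id$. The following morphisms are linear:
\begin{equation}\label{eq:linear}
 a_M:H^\ad\ot M\to M,\qquad a_M:R\ot M^0\to M,\qquad c_{M,X}:M\ot X^0\to X^0\ot M.
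\end{equation}

\subsection{BP Hopf algebras and the category $\Alg$}

We keep the labels that the axioms have in \cite{BBDP23}.

\begin{definition}\label{def:BP}
A \emph{BP Hopf algebra} is a Hopf algebra $H$ with invertible antipode, together with morphisms $\lambda:H\to\one$, $\Lambda:\one\to H$, $w:\one\to H\ot H$, and an invertible $\tau:H\to H$, such that
\begin{gather*}
 (\id\ot\lambda)\Delta=\eta\lambda,\quad \mu(\Lambda\ot\id)=\Lambda\eps,\quad \lambda\Lambda=\id_\one,\quad S\Lambda=\Lambda,\quad \lambda S=\lambda,\tag{i1--i5}\\
 S\tau=\tau S,\qquad \eps\tau=\eps,\qquad \mu(\tau\ot\id)=\tau\mu,\tag{r3--r5}\\
 w=(\tau\ot\tau)\Delta\tau^{-1}\eta,\tag{r6}\\
 (\id\ot\Delta)w=(\mu\ot\id\ot\id)(\id\ot w\ot\id)w,\tag{r7}\\
 \Delta\tau^{-1}=(\tau^{-1}\ot\tau^{-1})\Omega c^{-1}\Delta,\tag{r8}\\
 (\mu\ot\mu)(S\ot\Omega c^{-1}\Omega\ot S)(\rho_L\ot\rho_R)=c.\tag{r9}
\end{gather*}
Here $\Omega=i_1\cdot w\cdot i_2$, $\rho_L=(\id\ot\mu)(w\ot\id)$, and $\rho_R=(\mu\ot\id)(\id\ot w)$. The category $\Alg$ is the braided monoidal category presented by these generators and relations. Its objects are the tensor powers $H^n$.
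\end{definition}

From now on $H$ is the generator of $\Alg$, and $\Mod$ is the category of left $H$-modules in $\Alg$. Applying $S$ to (i1) and (i2), and using (i4) and (i5), we see that both integrals are two-sided:
\[
 (\lambda\ot\id)\Delta=\eta\lambda,\qquad \mu(\id\ot\Lambda)=\Lambda\eps.
\]
In particular, $\Lambda$ is central.

\begin{lemma}\label{lem:duality}
We have $\lambda\mu(S\ot\id)=\lambda\mu(\id\ot S)$. This pairing and the copairing $\Delta\Lambda$ make $H$ dual to itself. Hence all objects of $\Alg$ and of $\Mod$ have left duals.
\end{lemma}

\begin{proof}
Call the two pairings $e$ and $e'$, and put $k=\Delta\Lambda$. We have $\Delta\cdot k=k\eps=k\cdot\Delta$, so \eqref{eq:convolution} gives $i_1S\cdot k=i_2\cdot k$ and $k\cdot i_2S=k\cdot i_1$. Since $(\lambda\ot\id)k=\eta=(\id\ot\lambda)k$,
\begin{align*}
 (e\ot\id)(\id\ot k)&=(\lambda\ot\id)(i_1S\cdot k)=(\lambda\ot\id)(i_2\cdot k)=\id,\\
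 (\id\ot e')(k\ot\id)&=(\id\ot\lambda)(k\cdot i_2S)=(\id\ot\lambda)(k\cdot i_1)=\id.
\end{align*}
It follows that $(e\ot e')(\id\ot k\ot\id)$ equals both $e'$ and $e$.
\end{proof}

Put $v=\tau\eta$. By (r5) we have $\tau=v\cdot\id$. Then (r3) gives $Sv=v$ and $S\cdot v=v\cdot S$, so $v$ is central. It has inverse $v^{-1}=\tau^{-1}\eta$, and $\eps v=\id_\one$. Axiom (r6) reads $w=(v\ot v)\cdot\Delta v^{-1}$. Thus $w$ is an invertible element of $H\ot H$, and $(\eps\ot\id)w=\eta=(\id\ot\eps)w$.

\begin{lemma}\label{lem:copairing}
We have
\begin{equation}\label{eq:copairing}
 (\id\ot\Delta)w=w_{13}\cdot w_{12},\qquad (\Delta\ot\id)w=w_{23}\cdot w_{13}.
\end{equation}
The elements $(\id\ot S)w$ and $(S\ot\id)w$ are equal. If $\bar w$ denotes their common value, then $\Omega$ has inverse $i_1\cdot\bar w\cdot i_2$.
\end{lemma}

\begin{proof}
The right-hand side of (r7) is $(i_1\cdot w_{12}\cdot i_3)w=w_{13}\cdot w_{12}$. Write $\Delta v^{-1}$ once as $w\cdot(v^{-1}\ot v^{-1})$ and once as $(v^{-1}\ot v^{-1})\cdot w$. After canceling central factors, coassociativity gives
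\[
 (\Delta\ot\id)w\cdot w_{12}=w_{23}\cdot(\id\ot\Delta)w=w_{23}\cdot w_{13}\cdot w_{12}.
\]
This proves \eqref{eq:copairing}. Its second identity can be rewritten as
\[
 (\Delta\ot\id)w=(i_1\cdot w_{23}\cdot i_3)w=(\id\ot\id\ot\mu)(\id\ot w\ot\id)w.\tag{r7$'$}
\]

For an element $p$ of $H\ot H$ put $\Omega_p=i_1\cdot p\cdot i_2$. Associativity gives $\Omega_q\Omega_p=i_1\cdot\Omega_qp\cdot i_2$. Composing (r7) with $\id\ot\mu(S\ot\id)$ yields $\Omega_{(\id\ot S)w}\,w=\eta\ot\eta$, so $\Omega_{(\id\ot S)w}$ is a left inverse of $\Omega$. Composing (r7$'$) with $\mu(S\ot\id)\ot\id$ yields $\Omega(S\ot\id)w=\eta\ot\eta$, so $\Omega_{(S\ot\id)w}$ is a right inverse. The two inverses agree, and so do their values on $\eta\ot\eta$.
\end{proof}

Axioms (r8) and (r9) will be used only through the following statement.

\begin{proposition}\label{prop:s}
The morphism $s=c\,\Omega^{-1}(w\cdot\id_{H\ot H})$ is an algebra automorphism of $H\ot H$. It satisfies $si_2=i_1$ and $s\Delta=\Delta$.
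\end{proposition}

\begin{proof}
Clearly $s$ is invertible. Axiom (r8) says that $w\cdot\Delta=\Omega c^{-1}\Delta$, which is $s\Delta=\Delta$.

Put $u=c\bar w$. By \eqref{eq:sandwich} we have $c\Omega^{-1}=i_2\cdot u\cdot i_1$. Since $\Omega(i_1\cdot f\cdot i_2)=i_1\cdot\Omega f\cdot i_2$ for every $f$, axiom (r9) says that $\Omega^{-1}c=(i_1S\cdot c^{-1}\Omega\cdot i_2S)(\rho_L\ot\rho_R)$. Composing with $c$ and using \eqref{eq:sandwich} again, we get
\begin{equation}\label{eq:r9}
 c\Omega^{-1}c=(i_2S\cdot i_1)\rho_L\cdot w\cdot(i_2\cdot i_1S)\rho_R=u\cdot i_1\cdot w\cdot i_2\cdot u.
\end{equation}
On $\eta\ot\eta$ this reads $u=u\cdot w\cdot u$. So left multiplication by $u\cdot w$ fixes the isomorphism \eqref{eq:r9}, and must be the identity. Therefore $u=w^{-1}$.

Consider $\psi=c\Omega^{-1}\cdot w=i_2\cdot(w^{-1}\cdot i_1\cdot w)$, which is a product of two algebra morphisms. By \eqref{eq:r9} we have $\psi c=(w^{-1}\cdot i_1\cdot w)\cdot i_2$, so $\psi$ is an algebra morphism. Moreover $\psi w=w$, because $\Omega^{-1}w=\eta\ot\eta$. Hence
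\[
 s=\psi(w\cdot\id)\cdot w^{-1}=w\cdot\psi\cdot w^{-1}
\]
is an algebra morphism, and $si_2=i_1$.
\end{proof}

\subsection{Adjoint action}

For $X=H^n$, let $X^\ad$ be the module $(H^\ad)^{\ot n}$.

\begin{proposition}\label{prop:adjoint}
Every morphism $X\to Y$ of $\Alg$ is a linear morphism $X^\ad\to Y^\ad$. In particular, $H^\ad$ is isomorphic to its dual module.
\end{proposition}

\begin{proof}
Let $A$ be $H\ot H$ with the inner action $\ad_\Delta$. From $i_2\cdot i_1=(i_1\cdot i_2)c$ we get $\Delta\cdot i_1=(i_1\cdot i_1\cdot i_2)(\id\ot c)(\Delta\ot\id)$. Together with \eqref{eq:convolution}, this gives
\[
 \ad_\Delta(\id\ot i_1)=\big(i_1\cdot i_1\cdot(i_2*\Delta S)\big)(\id\ot c)(\Delta\ot\id)=i_1\,\ad.
\]
So $i_1:H^\ad\to A$ is linear. By Proposition~\ref{prop:s}, the automorphism $s$ of $A$ is linear, and hence so is $i_2=s^{-1}i_1$. Therefore $\id=i_1\cdot i_2$ and $c=i_2\cdot i_1$ are linear morphisms $H^\ad\ot H^\ad\to A$. In other words, $A=H^\ad\ot H^\ad$ and $c$ is linear.

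The general properties of inner actions now show that $\mu$, $\eta$, $\Delta$, $\eps$, $v$, and $\Lambda$ are linear, and thus also $\tau^{\pm1}$ and $w$. The linear morphism $(\mu\ot\id)(\id\ot\Delta)$ has inverse $g=(\mu\ot\id)(\id\ot S\ot\id)(\id\ot\Delta)$. Hence $S=(\id\ot\eps)g(\eta\ot\id)$ is linear, and so is $S^{-1}$.

Finally, let $M=H^\ad$. The morphism $\phi=(\ev_M\ot\id)(\id\ot\Delta\Lambda):M^*\to M$ is linear, and it is invertible by Lemma~\ref{lem:duality}. The pairing of that lemma is $e=\ev_M(\phi^{-1}\ot\id)$. So $e$ is linear, and so is $\lambda=e(\eta\ot\id)$.
\end{proof}

\subsection{Two braidings on $\Mod$}

Let $t_M=a_M(v\ot\id)$. Since $v$ is central and $Sv=v$, this is a natural linear automorphism with $t_{M^*}=(t_M)^*$. Also $t_\one=\id$.

\begin{theorem}\label{thm:braidings}
There are two braidings $b$ and $b'$ on $\Mod$ such that
\begin{equation}\label{eq:balance}
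 t_{M\ot N}=(t_M\ot t_N)\,b'_{N,M}\,b_{M,N}=(t_M\ot t_N)\,b_{N,M}\,b'_{M,N}
\end{equation}
for all modules $M$ and $N$, and such that, for every object $X$ of $\Alg$,
\begin{equation}\label{eq:agree}
 b_{X^\ad,M}=b'_{X^\ad,M}=c_{X,M},\qquad b_{M,X^\ad}=b'_{M,X^\ad}.
\end{equation}
\end{theorem}

\begin{proof}
The element $w$ acts on $M\ot N$ by the natural linear automorphism
\[
 W_{M,N}=(t_M\ot t_N)\,t_{M\ot N}^{-1},
\]
which is the identity when $M$ or $N$ has trivial action. The elements $w_{kl}$ act on $M\ot N\ot P$ by
\begin{gather*}
 W_{12}=W_{M,N}\ot\id=W_{M,N\ot P^0},\qquad W_{23}=\id\ot W_{N,P}=W_{M^0\ot N,P},\\
 W_{13}=W_{M\ot N^0,P}=W_{M,N^0\ot P}.
\end{gather*}
By \eqref{eq:copairing} we have $W_{M,N\ot P}=W_{13}W_{12}$ and $W_{M\ot N,P}=W_{23}W_{13}$. Naturality of $W$ gives two exchange rules:
\begin{align*}
 (g\ot\id)W_{13}&=W_{23}(g\ot\id)&&\text{if $g:M\ot N^0\to N^0\ot M$ is linear,}\tag{E1}\\
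 (\id\ot g)W_{13}&=W_{12}(\id\ot g)&&\text{if $g:N^0\ot P\to P\ot N^0$ is linear.}\tag{E2}
\end{align*}
For an object $X$ of $\Alg$ and a module $M$, define an isomorphism of $\Alg$ by
\[
 \gamma_{X,M}=c_{X,M}W_{X^\ad,M}:X\ot M\to M\ot X.
\]
It is natural in $M\in\Mod$. By Proposition~\ref{prop:adjoint}, it is also natural in $X\in\Alg$.

\smallskip
\emph{Step 1: the first hexagon identity.} Rule (E1) applies to $g=c$ by \eqref{eq:linear}, so
\[
 \gamma_{X,M\ot N}=(\id\ot c_{X,N})(c_{X,M}\ot\id)W_{13}W_{12}=(\id\ot\gamma_{X,N})(\gamma_{X,M}\ot\id).
\]
Naturality with respect to the first two morphisms in \eqref{eq:linear} now gives
\begin{align}
 \gamma_{X,M}(\id\ot a_M)&=(a_M\ot\id)(\id\ot\gamma_{X,M})(\gamma_{X,H^\ad}\ot\id),\label{eq:via-ad}\\
 \gamma_{X,M}(\id\ot a_M)&=(a_M\ot\id)(\id\ot c_{X,M})(\gamma_{X,R}\ot\id).\label{eq:via-R}
\end{align}

\emph{Step 2: $\gamma_{H,R}=s$ and $\gamma_{H,H^\ad}=c^{-1}$.} Since $\mu:H^\ad\ot R\to R$ is linear, on $H^\ad\ot R\ot R$ we have $W_{R,R}(\mu\ot\id)=(\mu\ot\id)W_{23}W_{13}$. Precomposing with $\id\ot\eta\ot\id$ gives
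\[
 w\cdot\id=(\mu\ot\id)W_{23}(\id\ot\eta\ot\id)W_{H^\ad,R}=\Omega\,W_{H^\ad,R}.
\]
Thus $\gamma_{H,R}=s$. Next take $X=H$ and $M=R$ in \eqref{eq:via-ad}, and precompose with $\id\ot\id\ot\eta$. By Proposition~\ref{prop:s},
\[
 s=(i_1\cdot si_1)\gamma_{H,H^\ad}=s(i_2\cdot i_1)\gamma_{H,H^\ad}=s\,c\,\gamma_{H,H^\ad},
\]
so $\gamma_{H,H^\ad}=c^{-1}$.

\smallskip
\emph{Step 3: the second hexagon identity.} Suppose that an object $Y$ satisfies $\gamma_{Y,H^\ad}=c_{H,Y}^{-1}$. Then \eqref{eq:via-ad} becomes
\begin{equation}\label{eq:under}
 \gamma_{Y,M}\,a^2_{Y,M}=a^1_{M,Y}(\id\ot\gamma_{Y,M}).
\end{equation}
This says that (E2) applies to $g=\gamma_{Y,M}$. Hence, for all $X$ and $M$,
\[
 \gamma_{X\ot Y,M}=(c_{X,M}\ot\id)(\id\ot\gamma_{Y,M})W_{13}=(\gamma_{X,M}\ot\id)(\id\ot\gamma_{Y,M}).
\]
The hypothesis holds for $Y=\one$, and for $Y=H$ by Step~2. The last identity, with $Y=H$ and $M=H^\ad$, carries it from $X$ to $X\ot H$. So it holds for every object. By Step~1 it follows that $\gamma_{Y,X^\ad}=c_{X,Y}^{-1}$ for all $X$ and $Y$.

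\smallskip
\emph{Step 4: linearity.} For modules $M$ and $N$, define $\gamma_{M,N}$ using the object underlying $M$. We apply in turn naturality in the first variable, \eqref{eq:under}, \eqref{eq:via-R}, and $s\Delta=\Delta$:
\begin{align*}
 \gamma_{M,N}\,a_{M\ot N}
 &=\gamma_{M,N}(a_M\ot\id)(\id\ot a^2_{M,N})(\Delta\ot\id)\\
 &=(\id\ot a_M)(\gamma_{H,N}\ot\id)(\id\ot\gamma_{M,N}a^2_{M,N})(\Delta\ot\id)\\
 &=(\id\ot a_M)\big(\gamma_{H,N}(\id\ot a_N)\ot\id\big)(\Delta\ot\gamma_{M,N})\\
 &=(a_N\ot a_M)(\id\ot c_{H,N}\ot\id)(s\Delta\ot\gamma_{M,N})\\
 &=a_{N\ot M}(\id\ot\gamma_{M,N}).
\end{align*}
Thus $\gamma$ is a braiding on $\Mod$.

\smallskip
\emph{Step 5: the two braidings.} Put
\[
 b_{M,N}=\gamma_{M,N}W_{M,N}^{-1},\qquad b'_{M,N}=\gamma_{N,M}^{-1}.
\]
Then $b'$ is a braiding and $b$ is a natural linear isomorphism. Naturality of $t$ and $\gamma$ gives $\gamma_{N,M}W_{N,M}=W_{M,N}\gamma_{N,M}$. So both $b'_{N,M}b_{M,N}$ and $b_{N,M}b'_{M,N}$ equal $W_{M,N}^{-1}$, which is \eqref{eq:balance}. The first part of \eqref{eq:agree} follows from the definition of $\gamma$ and from Step~3. The second part follows from the first and from \eqref{eq:balance}.

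It remains to prove the hexagon identities for $b$. By \eqref{eq:under} and (E2),
\[
 b_{M\ot N,P}=(\gamma_{M,P}\ot\id)(\id\ot\gamma_{N,P})W_{13}^{-1}W_{23}^{-1}=(b_{M,P}\ot\id)(\id\ot b_{N,P}).
\]
Naturality with respect to $a_M:H^\ad\ot M\to M$, together with $b_{H^\ad,N}=c_{H,N}$, then gives $b_{M,N}\,a^1_{M,N}=a^2_{N,M}(\id\ot b_{M,N})$. So (E1) applies to $g=b_{M,N}$, and
\[
 b_{M,N\ot P}=(\id\ot\gamma_{M,P})(b_{M,N}\ot\id)W_{13}^{-1}=(\id\ot b_{M,P})(b_{M,N}\ot\id).\qedhere
\]
\end{proof}

\section{Topological categories}\label{sec:topology}

\subsection{The category $\KT$ of admissible Kirby tangles}

A \emph{Kirby tangle} is an unoriented framed tangle in the cube, whose components are called undotted, together with dotted unknots that bound specified disjoint disks transverse to it. Two Kirby tangles are \emph{$2$-equivalent} if they are related by the following moves:
\begin{itemize}
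\item[(a)] an ambient isotopy relative to the boundary, which carries the disks along;
\item[(b)] pushing an undotted strand through a disk, so that two intersection points appear or disappear;
\item[(c)] adding or deleting a dotted unknot together with a closed undotted component, provided that the disk meets this component once and meets no other;
\item[(d)] sliding an undotted component over a different, closed, undotted component.
\end{itemize}
We use the word \emph{isotopy} for any sequence of moves (a) and (b).

A Kirby tangle with $2p$ lower and $2q$ upper endpoints is \emph{admissible} if, on each of the two faces, the endpoints $2i-1$ and $2i$ are joined by an arc for every $i$. The $2$-equivalence classes of such tangles are the morphisms $p\to q$ of a braided monoidal category $\KT$, with stacking as composition and juxtaposition as tensor product. The identity $I_p$ consists of $p$ copies of a cap and a cup whose tips run side by side through one dotted circle. The braiding crosses pairs of upper ends of an identity tangle.

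\begin{proposition}[{\cite[Propositions~2.2.8 \& 2.3.1]{BP11}}]\label{prop:Kirby}
Representing $1$-handles by dotted unknots and $2$-handles by closed undotted components identifies $\HB$ with $\KT$. The handlebody of genus $p$ corresponds to the object $p$.
\end{proposition}

\subsection{Operations on top tangles}\label{sec:operations}

A \emph{top tangle} is an admissible Kirby tangle with no lower endpoints, considered up to isotopy only. It is \emph{open} if it has no closed undotted components. Dotted circles are allowed in an open tangle.

An \emph{elementary morphism} of $\Alg$ is one of the form $\id_{H^p}\ot g\ot\id_{H^q}$, with $g$ in the list below. It acts on admissible tangles by modifying the upper arcs in the positions where $g$ stands. We write $\sigma_k$ for the Artin generators of the braid group, with the same overpass as $c$, and we number the ends involved from left to right.
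\begin{itemize}
\item $c^{\pm1}$ crosses two adjacent pairs of ends.
\item $\mu$ caps off the ends $2$ and $3$ of two adjacent arcs.
\item $\eta$ inserts a small cup, and $\Lambda$ inserts a small cup with a dotted meridian.
\item $\Delta$ doubles an arc along its framing and then applies $\sigma_2\sigma_3$, which carries the two inner ends over the rightmost one.
\item $\eps$ deletes an arc, and $\lambda$ closes an arc by a cap.
\item $\tau^{\pm1}$ adds a kink of sign $\pm$ to an arc.
\item $S^{\pm1}$ applies $\sigma_1^{\pm1}$ to the ends of an arc and adds a kink of sign $\pm$.
\end{itemize}
We denote the result by $g\act T$, often omitting the identity factors. A \emph{word} is a composable sequence of elementary morphisms, and words act by iteration. We regard $w$ as the word given by (r6). Then every morphism of $\Alg$ is the composite of a word.

\begin{proposition}\label{prop:generation}
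Every open top tangle has the form $\omega\act\varnothing$ for a word $\omega$ that does not involve $\lambda$.
\end{proposition}

\begin{proof}
Let $G$ be the group of framed braids on $2N$ strands that preserve the partition into the pairs $\{2i-1,2i\}$. We first show that each element of $G$ acts on top tangles as a word without $\lambda$.

This is clear for kinks, for $\sigma_{2i-1}^{\pm1}$, and for crossings of two adjacent pairs. Two nested cups can be written as $\sigma_3\sigma_2(\cup\,\cup)$, so
\[
 w\act\varnothing=\sigma_2\sigma_3\,\sigma_3^{-2}\,\sigma_3\sigma_2(\cup\,\cup)=\sigma_2^2(\cup\,\cup).
\]
Turning the second cup around reverses the clasp, that is, $(\id\ot S)w\act\varnothing=\sigma_2^{-2}(\cup\,\cup)$. Inserting one of these two tangles between the pairs $i$ and $i+1$, and applying $\mu\ot\mu$, has the effect of $\sigma_{2i}^{\pm2}$.

These braids generate $G$. Indeed, they realize all framings and all permutations that preserve the partition, so it is enough to obtain the standard generators $A_{kl}$, $k<l$, of the pure braid group. Recall that $A_{kl}$ is the full twist along a path from $k$ to $l$ in front of the points between them. If $k$ and $l$ form a pair, then $A_{kl}=\sigma_k^2$. Otherwise, conjugating by crossings within pairs, we may assume that $k$ is even and $l$ is odd. Moving the pair of $l$ to the left, in front of the intermediate pairs, then conjugates $A_{kl}$ to $\sigma_k^2$.

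Now let $T$ be an open top tangle with $n$ arcs. A neighborhood of a disk that is pierced $k$ times can be drawn as $k$ nested cups running through a dotted circle. Up to a braid, this is $\Delta^{(k)}\Lambda\act\varnothing$, where $\Delta^{(k)}:H\to H^k$ is the iterated coproduct and $\Delta^{(0)}=\eps$. Pull these neighborhoods and all remaining minima down, and pull all maxima up. We obtain
\[
 T=K\circ\beta\circ T_0,
\]
where $T_0$ is a juxtaposition of tangles $\Delta^{(k)}\Lambda\act\varnothing$ and $\eta\act\varnothing$, where $\beta$ is a framed braid, and where $K$ consists of $2n$ vertical strands and some unnested caps.

At the cost of changing $\beta$, we can move the caps to any position and turn each of them around. So we may assume that the caps of the $i$th arc of $T$ lie between its two ends, and that this arc, followed from its left end, meets them in order and runs through each from left to right. Then $K$ acts as a word in $\mu$, and $\beta\circ T_0$ joins the endpoints $2j-1$ and $2j$ for every $j$. Hence $\beta\in G$, and the claim follows.
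\end{proof}

\section{Algebraic presentation of $\HB$}\label{sec:proof}

\subsection{The functor $\Phi:\Alg\to\KT$}

The functor of Theorem~\ref{thm:main} is usually defined by pictures. In terms of the operations above it reads as follows. (The opposite convention for drawing $c$ mirrors all tangles.)

\begin{proposition}[{\cite[Theorem~4.3.1]{BP11}}]\label{prop:Phi}
There is a braided monoidal functor $\Phi:\Alg\to\KT$ such that $\Phi(H^p)=p$ and $\Phi(g)=g\act I_p$ for every elementary morphism $g$ with source $H^p$.
\end{proposition}

The operations respect $2$-equivalence, since nothing slides over an arc. So for a top tangle $T$ we have $\Phi(g)\circ T=g\act(I_p\circ T)=g\act T$ in $\KT$. Consequently, for every word $\omega$ with source $\one$,
\begin{equation}\label{eq:Phi}
 \Phi(\omega)\text{ is the $2$-equivalence class of }\omega\act\varnothing.
\end{equation}

\subsection{The category $\Sk$}

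Consider ribbon graphs whose edges are colored by $H$ or by a new symbol $V$, and whose coupons are of the following two kinds:
\begin{itemize}
\item $[f]:H^p\to H^q$, for every morphism $f:H^p\to H^q$ of $\Alg$;
\item $a_V:H\ot V\to V$ and $a_{V^*}:H\ot V^*\to V^*$.
\end{itemize}
A \emph{$V$-object} is a tensor product of copies of $V$ and $V^*$. For each $V$-object $X$ we define a graph $a_X:H\ot X\to X$ by
\[
 a_\one=[\eps],\qquad a_{x\ot Y}=(a_x\ot a_Y)(\id\ot c_{H,x}\ot\id)([\Delta]\ot\id)
\]
for $x\in\{V,V^*\}$ and $Y\neq\one$.

\begin{definition}
The ribbon category $\Sk$ is the quotient of the monoidal category of these graphs by the following relations.
\begin{itemize}
\item[(S1)] The assignment $f\mapsto[f]$ preserves identities, compositions, tensor products, and braidings.
\item[(S2)] The coupons $a_V$ and $a_{V^*}$ are associative and unital actions.
\item[(S3)] $g\,a_X=a_Y(\id\ot g)$ whenever $g:X\to Y$ is a crossing, a cup, or a cap of $V$-edges.
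\item[(S4)] $\theta_X=a_X([v]\ot\id)$ for every $V$-object $X$.
\end{itemize}
\end{definition}

Thus $H$ is a Hopf algebra in $\Sk$, the $V$-objects are modules with the usual tensor product, and all tangles of $V$-edges are linear. From now on we write $f$ for $[f]$. For a $V$-object $X$ we put
\[
 j_X=(a_X\ot\id)(\id\ot\coev_X):H\to X\ot X^*.
\]

\begin{theorem}\label{thm:faithful}
Let $f,f':\one\to H^n$ be morphisms of $\Alg$, with $n\geqslant0$. If $j_V^{\ot n}f=j_V^{\ot n}f'$ in $\Sk$, then $f=f'$.
\end{theorem}

\begin{proof}
The $V$-edges of a graph, continued through the coupons $a_V$ and $a_{V^*}$, form oriented curves that we call \emph{strings}. An \emph{ordered graph} is a graph without closed strings, together with a total order on its strings. This order and the orientations define a total order on all points of the strings.

To a diagram $D$ of an ordered graph we assign a morphism $F(D)$ of $\Mod$. Replace $V$ by $R$, replace $H$ by $H^\ad$, and replace $V^*$ and $H^*$ by the left duals of these modules. Send the coupons to $f$, $a_R$, and $a_{R^*}$, which are linear by Proposition~\ref{prop:adjoint} and \eqref{eq:linear}. For $M=R$ or $M=H^\ad$, send caps and cups to $\ev_M$, $\coev_M$, and
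\[
 \widetilde\ev_M=\ev_M\,b_{M,M^*}(t_M\ot\id),\qquad \widetilde\coev_M=(\id\ot t_M^{-1})\,b_{M^*,M}^{-1}\,\coev_M.
\]
The last two satisfy the zigzag identities, because $b$ is a braiding. Finally, send a crossing to a braiding or to its inverse in the usual way, according to the following rule.
\begin{quote}
\emph{At a crossing of strings, use $b$ if the overpass precedes the underpass, and use $b'$ otherwise.}
\end{quote}
At a crossing that involves an $H$-edge the two braidings agree, by \eqref{eq:agree} and Proposition~\ref{prop:adjoint}, and we use either.

Each piece of a diagram inherits an order, and $F(D)$ is assembled from the values of the pieces. So we can check moves and relations locally, provided we allow every order. In doing so we may insert the $H$-edges anywhere in the order.

\smallskip
\emph{Moves (G1)--(G3).} Except in the third Reidemeister move, all crossings involved can be evaluated with the same braiding. For (G3) this is because at most one string runs through a coupon. Invariance then follows from naturality of that braiding and from the zigzag identities.

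In the third Reidemeister move, call the strands $x$, $y$, $z$ from the front to the back. By transitivity, if the crossings $xy$ and $yz$ use the same braiding, then $xz$ uses it too. So in all cases $xz$ uses the same braiding as $xy$ or as $yz$. The move is then an instance of naturality of this braiding: either $x$ passes over the linear morphism assigned to $yz$, or $z$ passes under the one assigned to $xy$.

\smallskip
\emph{Move (G4).} We claim that a kink of sign $\pm$ has value $t^{\pm1}$. Take a kink on the left side of an upward edge, followed by the cap $\widetilde\ev_M$. By planar isotopy, this is a single crossing followed by the cap $\ev_M$. If the kink is negative, the overpass comes first, and the value is
\[
 \ev_M\,b_{M,M^*}=\widetilde\ev_M(t_M^{-1}\ot\id).
\]
If it is positive, the overpass comes second, and the value is $\ev_M(b'_{M^*,M})^{-1}$. Since $\ev_M=\ev_M\,t_{M^*\ot M}$ and $t_{M^*}=(t_M)^*$, identity \eqref{eq:balance} shows that this equals
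\[
 \ev_M(t_{M^*}\ot t_M)\,b_{M,M^*}=\ev_M\,b_{M,M^*}(t_M^2\ot\id)=\widetilde\ev_M(t_M\ot\id).
\]
This proves the claim for left kinks. A right kink cancels a left kink of the opposite sign by (G1) and (G2) alone (the Whitney trick), so the claim holds for right kinks. For downward edges it follows by duality.

\smallskip
\emph{Move (G5).} It suffices to show that $F(\theta_X)=t_{F(X)}$ for every object $X$ and every order. The diagram $\theta_X$ commutes with braids by (G1) and (G2), and $t$ commutes with their values. So we may assume that the strands are ordered from left to right. Write $X=Y\ot x$, where $x$ is the last strand. Then $\theta_X=(\theta_Y\ot\theta_x)c_{x,Y}c_{Y,x}$. All crossings of $c_{Y,x}$ use $b$, and all crossings of $c_{x,Y}$ use $b'$. The claim follows from \eqref{eq:balance} by induction.

\smallskip
\emph{Relations (S1)--(S4).} We now know that $F$ is an invariant of ordered graphs. By \eqref{eq:agree}, an upward $H$-edge passing over another edge from left to right is evaluated by $c$. So $F$ respects (S1), and $F(a_X)=a_{F(X)}$ for every $V$-object $X$. It respects (S2) because $R$ and $R^*$ are modules, and (S3) because all its values are linear. It respects (S4) because $F(\theta_X)=t_{F(X)}$.

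The two sides of each relation have no closed strings, and their strings connect the same endpoints. Applying a relation inside an ordered graph therefore yields an ordered graph, and leaves the order on the remaining part unchanged. So it does not change $F$.

\smallskip
Now order the strings of $j_V^{\ot n}f$ and $j_V^{\ot n}f'$ by their endpoints, from left to right. Applying $F$ gives $j_R^{\ot n}f=j_R^{\ot n}f'$, where $j_R=(\mu\ot\id)(\id\ot\coev_R)$. In $\Alg$, the morphism $j_R$ has the left inverse $(\id\ot\ev_R)(\id\ot\id\ot\eta)$. Hence $f=f'$.
\end{proof}

\subsection{The universal invariant of open tangles}

Let $X$ be a $V$-object. Since $\coev_X$ is linear, the identity $i_2=i_1S*\Delta$ gives
\begin{equation}\label{eq:antipode}
 a^2_{X,X^*}(\id\ot\coev_X)=j_XS.
\end{equation}
Put $\Lambda_X=a_X(\Lambda\ot\id)$. By (S3), these endomorphisms commute with all tangles of $V$-edges. Precomposing \eqref{eq:antipode} with $\Lambda$ and using (i4), we get $\Lambda_{X^*}=(\Lambda_X)^*$.

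Let $T$ be an open top tangle with $n$ arcs, and let $X_1,\dots,X_n$ be $V$-objects. Replace the $i$th arc by a cable of $V$-edges that reads $X_i$ at its left end and $X_i^*$ at its right end. Replace each dotted circle by $\Lambda_Y$, where $Y$ is the $V$-object that runs through its disk. This gives a morphism of $\Sk$,
\[
 \langle T\rangle_{X_1,\dots,X_n}:\one\to X_1\ot X_1^*\ot\dots\ot X_n\ot X_n^*.
\]
To read off $Y$, one identifies a neighborhood of the disk with a box of parallel strands. Two such identifications differ by a framed braid above the disk and its inverse below it, and possibly by a half turn that exchanges top and bottom. The two properties of $\Lambda_Y$ show that neither change matters, and the first also gives invariance under move (b). So $\langle T\rangle$ depends only on the isotopy class of $T$.

\begin{proposition}\label{prop:universal}
For every open top tangle $T$ with $n$ arcs, there is a unique morphism $Z(T):\one\to H^n$ of $\Alg$ such that
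\begin{equation}\label{eq:universal}
 \langle T\rangle_{X_1,\dots,X_n}=(j_{X_1}\ot\dots\ot j_{X_n})\,Z(T)
\end{equation}
for all $V$-objects $X_1,\dots,X_n$. Moreover, $Z(\varnothing)=\id_\one$, and $Z(g\act T)=g\,Z(T)$ for every elementary morphism $g$ not involving $\lambda$.
\end{proposition}

\begin{proof}
Uniqueness is Theorem~\ref{thm:faithful}, and $\id_\one$ satisfies \eqref{eq:universal} for the empty tangle. By Proposition~\ref{prop:generation}, it remains to show that if $f$ satisfies \eqref{eq:universal} for $T$, then $gf$ satisfies it for $g\act T$. Cabling the operations of Subsection~\ref{sec:operations} reduces this to the identities
\begin{align*}
 j_X\eta&=\coev_X, & j_X\mu&=(\id\ot\ev_X\ot\id)(j_X\ot j_X),\\
 \eps&=j_\one, & (j_X\ot j_Y)\Delta&=(\id\ot c_{Y\ot Y^*,X^*})\,j_{X\ot Y},\\
 j_X\Lambda&=(\Lambda_X\ot\id)\coev_X, & (j_Y\ot j_X)c&=c_{X\ot X^*,Y\ot Y^*}(j_X\ot j_Y),\\
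 j_X\tau&=(\theta_X\ot\id)j_X, & j_XS&=c_{X^*,X}(\id\ot\theta_X)\,j_{X^*},
\end{align*}
which also imply the ones needed for $c^{-1}$, $\tau^{-1}$, and $S^{-1}$.

Those for $\eta$, $\mu$, $\eps$, and $\Lambda$ follow from the definitions and the module axioms. The one for $\tau$ follows from (S4), and the one for $c$ from naturality. For $\Delta$, we have
\[
 j_{X\ot Y}=(a_X\ot j_Y\ot\id)(\id\ot c_{H,X}\ot\id)(\Delta\ot\coev_X).
\]
Moving $j_Y$ over $X^*$ makes its $H$-edge pass over the whole cup $\coev_X$, and leaves $(j_X\ot j_Y)\Delta$. For $S$, put $\kappa=c_{X^*,X}(\id\ot\theta_X)$. By isotopy, $\coev_X=\kappa\,\coev_{X^*}$ and $a^2_{X,X^*}(\id\ot\kappa)=\kappa\,a^1_{X^*,X}$. So \eqref{eq:antipode} becomes $j_XS=\kappa j_{X^*}$.
\end{proof}

\subsection{Closed components and invariance of $Z(T)$}

Let $T$ be a top tangle with $n$ arcs and $m$ closed undotted components. An \emph{opening} of $T$ is an open top tangle $U$ such that $T=(\id_{H^n}\ot\lambda^{\ot m})\act U$. We put
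\[
 Z(T)=(\id_{H^n}\ot\lambda^{\ot m})\,Z(U).
\]

A \emph{tether} of a closed undotted component is a narrow band from a short subarc of it to the top face, to the right of the ends of $T$. It must be compatible with the framings at both ends and otherwise disjoint from all components, but it may pierce the disks. To \emph{cut} along a tether is to replace the subarc by the two long sides of the band.

Cutting along disjoint tethers, one for each closed undotted component, gives an opening. Every opening $U$ arises in this way: place vertical bands above the $m$ caps of $(\id_{H^n}\ot\lambda^{\ot m})\act U$, and carry them along an isotopy to $T$.

\begin{lemma}\label{lem:opening}
The morphism $Z(T)$ does not depend on the opening. For every top tangle $T$ and every elementary morphism $g$,
\begin{equation}\label{eq:equivariance}
 Z(g\act T)=g\,Z(T).
\end{equation}
\end{lemma}

\begin{proof}
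Braiding the upper ends of the tethers does not affect $Z(T)$, by Proposition~\ref{prop:universal} and the identity $(\lambda\ot\lambda)c=\lambda\ot\lambda$. Two systems of tethers can be made disjoint by general position, so we may change one tether at a time. We may also assume that the old and the new tether end in the two rightmost positions.

Cut along both of them and along all the other tethers. Call the result $Q$, and number its last four ends from $1$ to $4$. The two openings $U$ and $U'$ are obtained from $Q$ by capping off the ends $1,2$ and the ends $3,4$, respectively.

In $Q$, each of the ends $1$ and $2$ is joined to one of the ends $3$ and $4$. We may assume that $1$ is joined to $3$. Indeed, applying $\sigma_1$ and a positive kink at the ends $1,2$ leaves $U$ unchanged and replaces $U'$ by $S\act U'$, which is harmless because $\lambda S=\lambda$. Then $\sigma_2Q$ is an open top tangle. Let $P$ be obtained from it by adding a negative kink to the last arc. Moving the crossing $\sigma_2^{-1}$ in $Q=\sigma_2^{-1}(\sigma_2Q)$ to the other side of the cap, we find
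\[
 U=\mu(S\ot\id)\act P,\qquad U'=\mu(\id\ot S)\act P.
\]
By Proposition~\ref{prop:universal} and Lemma~\ref{lem:duality}, the two openings give the same morphism.

If $g$ does not involve $\lambda$, then $(g\ot\id_{H^m})\act U$ is an opening of $g\act T$, and \eqref{eq:equivariance} follows from Proposition~\ref{prop:universal}. If $g$ closes an arc, then an opening of $g\act T$ is obtained from $U$ by braiding the ends of that arc to the right. In this case \eqref{eq:equivariance} follows from the same proposition and naturality of $c$.
\end{proof}

\begin{proposition}\label{prop:invariance}
The morphism $Z(T)$ depends only on the $2$-equivalence class of $T$.
\end{proposition}

\begin{proof}
We have to consider moves (c) and (d).

Suppose that $T'$ is obtained from $T$ by deleting a dotted circle and a closed component $C$, as in move (c). Shrink the dotted circle to a small meridian of $C$. Cut $C$ next to it, along a tether that avoids all disks, and erase the meridian. The resulting top tangle $P$ satisfies
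\[
 T=\lambda\mu(\Lambda\ot\id)\act P,\qquad T'=\eps\act P.
\]
By (i2) and (i3) we have $\lambda\mu(\Lambda\ot\id)=\eps$. So $Z(T)=Z(T')$ by \eqref{eq:equivariance}.

Suppose that $T'$ is obtained from $T$ by sliding $C$ over a closed component $C'$. If $C$ is closed, cut it in both tangles along a tether that stays away from the slide. By \eqref{eq:equivariance} for $\lambda$, it is enough to treat the resulting tangles. So we may assume that $C$ is an arc.

Push a finger of $C$ along the band of the slide. The band then lies in a small ball, which meets each of $C$ and $C'$ in a short subarc and misses everything else. Drag this ball to the top, between the two ends of $C$. Position it so that it contains two nested caps joined by a vertical band, the outer cap on $C$ and the inner one on $C'$. Turning the ball about the vertical axis if necessary, we may assume that $C$, followed from its left end, enters the outer cap from the left. After a homotopy, the framings of both caps are the blackboard ones.

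Removing the two caps leaves a top tangle $P$ in which $C\cup C'$ has become three consecutive arcs, the middle one coming from $C'$. The slide doubles this middle arc, closes the inner copy, and splices the outer copy into $C$. Thus
\[
 T=\mu(\id\ot\lambda\ot\id)\act P,\qquad T'=\mu(\mu\ot\id)\big(\id\ot(\id\ot\lambda)\Delta\ot\id\big)\act P.
\]
By (i1), these two words have the same composite. So $Z(T)=Z(T')$ by \eqref{eq:equivariance}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:invariance}, we have a map $Z:\KT(0,n)\to\Alg(\one,H^n)$ for every $n\geqslant0$. If $f:\one\to H^n$ is the composite of a word $\omega$, then \eqref{eq:Phi} and \eqref{eq:equivariance} give
\[
 Z(\Phi(f))=Z(\omega\act\varnothing)=f.
\]
Every top tangle has an opening, so by Proposition~\ref{prop:generation} it has the form $\omega\act\varnothing$ for some word $\omega$. By \eqref{eq:Phi}, its class lies in the image of $\Phi$. Hence $\Phi:\Alg(\one,H^n)\to\KT(0,n)$ is a bijection, with inverse $Z$.

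By Lemma~\ref{lem:duality}, the object $H^p$ is dual to itself. So $f\mapsto(f\ot\id)\coev_{H^p}$ is a bijection $\Alg(H^p,H^q)\to\Alg(\one,H^{q+p})$. The monoidal functor $\Phi$ carries this duality to a duality in $\KT$, and intertwines the bijection with the corresponding one $\KT(p,q)\to\KT(0,q+p)$. Therefore $\Phi$ is bijective on all sets of morphisms. It is also bijective on objects, and it is braided monoidal. Together with Proposition~\ref{prop:Kirby}, this proves Theorem~\ref{thm:main}.\qed

\end{document}
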